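\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\DeclareMathOperator{\vN}{vN}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ITPFI}{\mathrm{ITPFI}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PN}{{\mathcal P(\N)}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title{The summable ideal and Araki-Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sasyk and T\"ornquist that
$\ITPFI_2$ factors cannot be classified by countable structures. We
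cut one Araki-Woods factor into finite dimensional blocks, in such a
way that the tensor products of the blocks indexed by two infinite
sets $A,B\subseteq\N$ are isomorphic exactly when
$\sum_{j\in A\triangle B}1/j<\infty$. This is an explicit Borel
reduction of the summable equivalence relation $E_2$ to isomorphism
of $\ITPFI_2$ factors. The same reduction works for orbit equivalence
of product odometers.
\end{abstract}

\maketitle

\section{Introduction}

This note returns to the study, begun by Sasyk and T\"ornquist in
\cite{sato09} and \cite{sato10}, of the kind of invariants needed to
classify injective von Neumann factors.

Such questions are made precise by \emph{Borel reducibility}. Given
equivalence relations $E$ and $F$ on standard Borel spaces $X$ and
$Y$, a Borel reduction of $E$ to $F$ is a Borel map $f:X\to Y$ with
$$
x\mathrel{E}x'\iff f(x)\mathrel{F}f(x')\qquad(x,x'\in X).
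$$
One calls $E$ \emph{classifiable by countable structures} if it has a
Borel reduction to isomorphism of the countable structures of some
countable language. For von Neumann algebras on a separable Hilbert
space $\mathcal H$, the relevant standard Borel space is Effros'
space $\vN(\mathcal H)$, see \cite{effros65}. Its Borel structure is
generated by the functions $M\mapsto\|\omega|_M\|$, where
$\omega\in\mathcal B(\mathcal H)_*$.

An $\ITPFI_2$ factor is an infinite tensor product
$$
\bigotimes_{n=1}^\infty(M_2(\C),\phi_n)
$$
with respect to faithful states $\phi_n$. The eigenvalues
$(1-\lambda_n,\lambda_n)$ of the density matrices of the $\phi_n$
form its \emph{eigenvalue list}. Building on his work with Araki
\cite{arwo68}, Woods \cite{woods73} reduced the relation $E_0$ of
eventual equality of binary sequences to isomorphism of these
factors, which is therefore not smooth. Non-classifiability by
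countable structures was established for injective type $\III_0$
factors in \cite{sato09}, and then for this smaller class:

\begin{theorem}[Sasyk--T\"ornquist \cite{sato10}]\label{mainthm}
Isomorphism of $\ITPFI_2$ factors is not classifiable by countable
structures.
\end{theorem}

Our purpose is to give a simpler proof. Let $\N=\{1,2,\ldots\}$, and
call $A\subseteq\N$ \emph{summable} if its weight
$w(A)=\sum_{j\in A}1/j$ is finite. On the Cantor space $\PN$ put
$$
A\mathrel{E_2}B\iff A\sd B\text{ is summable}.
$$
This is one of the standard examples of a relation that is not
classifiable by countable structures (see \S\ref{sec:turb}), so
Theorem \ref{mainthm} is a consequence of:

\begin{theorem}\label{reduction}
$E_2$ is Borel reducible to isomorphism of $\ITPFI_2$ factors.
\end{theorem}

The only earlier proof of Theorem \ref{mainthm} that we know of is
the one in \cite{sato10}. There the eigenvalues of a factor are
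perturbed by a parameter in $c_0$. One estimate shows that very small
perturbations preserve the isomorphism class. The classes are then
shown to be meagre, by constructing recursively a non-zero element of
Connes' invariant $T(M)$ for each parameter and proving that a
generic parameter excludes it. Finally the factors, which act on
varying Hilbert spaces, are coded in a Borel way.

Here the eigenvalues never move: we fix one factor and omit some of
its tensor blocks. Omitting a summable set of blocks only removes a
type I factor. Conversely, the set of blocks that were kept can be
read off from $T(M)$, up to a summable set, at explicitly given real
numbers. All the algebras act on one Hilbert space. Thus the
perturbation estimate, the recursion, the genericity argument and the
coding all disappear. Like \cite{sato10}, we quote Hjorth's
turbulence theorem and Connes' formula for $T(M)$.

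The raw materials are old. Blocks with lacunary eigenvalues and large
multiplicities are used in \cite{arwo68}, \cite{gioskan} and
\cite{sato10}. Indexing factors by binary sequences and separating
them by a forerunner of $T(M)$ is Woods' strategy in \cite{woods73},
and our argument is best seen as a weighted form of it: the point is
to give the $j$th block the weight $1/j$. For $\tau$-topologies, a
family with variable weights at fixed frequencies is treated by Baire
category in \cite[\S 3]{satova}.

The construction also recovers the second theorem of \cite{sato10},
now without Krieger's theorem on orbit equivalence:

\begin{theorem}[Sasyk--T\"ornquist \cite{sato10}]\label{odometer}
Orbit equivalence of the odometers on $\{0,1\}^\N$, equipped with
non-atomic, quasi-invariant, ergodic product probability measures, is
not classifiable by countable structures.
\end{theorem}

\section{Turbulence of the summable ideal}\label{sec:turb}

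Nothing in this section is new; we include the verification because
it is short. Let a Polish group $G$ act continuously on a Polish
space $X$. For an open set $U\subseteq X$, a point $x\in U$ and an
open neighbourhood $V$ of the identity in $G$, the \emph{local orbit}
$\mathcal O(x,U,V)$ consists of the points that can be reached from
$x$ by applying finitely many elements of $V$ in succession, without
ever leaving $U$. Hjorth's theorem \cite[Theorem 3.18 and its
corollary]{hjorth00} says that if every orbit is dense and meagre,
and every local orbit is somewhere dense, then the orbit equivalence
relation is not classifiable by countable structures.

\begin{lemma}\label{turbulence}
$E_2$ is not classifiable by countable structures.
\end{lemma}

\begin{proof}
The summable sets form a Polish group $G$ under $\sd$, with the
metric $w(C\sd D)$. It acts continuously on $\PN$ by symmetric
difference, and the orbit equivalence relation is $E_2$. The orbits
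are dense because $G$ contains the finite sets. They are meagre
because $G$ is the union of the closed nowhere dense sets
$\{C:w(C)\leq n\}$.

Given $A\in U$ and $V$, choose $m$ so large that $\{j\}\in V$ for all
$j>m$, and that $U$ contains the open set $W$ of all sets agreeing
with $A$ on $\{1,\ldots,m\}$. Changing one coordinate $j>m$ at a
time, we reach every finite modification of $A$ that lies in $W$.
Hence $\mathcal O(A,U,V)$ is dense in $W$.
\end{proof}

\section{Proof of the main theorem}

For $j\in\N$ put
$$
l_j=2^{j^2},\qquad q_j=\frac1{1+e^{l_j}},\qquad p_j=1-q_j,\qquad
N_j=\Big\lceil\frac1{jq_j}\Big\rceil .
$$
Then $p_j/q_j=e^{l_j}$ and $p_j\geq 1/2$, and since $q_j\leq1/j$ we
have
\begin{equation}\label{weight}
\frac1j\leq N_jq_j\leq\frac2j .
\end{equation}
Let $\phi_j$ be the state on $M_2(\C)$ with density matrix
$\diag(p_j,q_j)$. We call $(M_2(\C),\phi_j)^{\otimes N_j}$ the $j$th
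\emph{block}, and for $A\subseteq\N$ we define
$$
M_A=\bigotimes_{j\in A}(M_2(\C),\phi_j)^{\otimes N_j},
$$
with $M_\emptyset=\C$. If $A$ is infinite, $M_A$ is an $\ITPFI_2$
factor. If $A$ and $B$ are disjoint, then
$M_{A\cup B}\simeq M_A\ovt M_B$.

We will show that for infinite sets $A$ and $B$ we have
$M_A\simeq M_B$ if and only if $A\mathrel{E_2}B$, and then that
$A\mapsto M_A$ is Borel. Each of the two implications uses one
classical fact. Recall that $T(M)$ is the set of $t\in\R$ for which
the modular automorphism $\sigma^\varphi_t$ of a faithful normal
state $\varphi$ is inner. Connes \cite{connes73} showed that it does
not depend on $\varphi$, so it is an isomorphism invariant.

\begin{prop}\label{classical}
Let $M$ be the $\ITPFI_2$ factor with eigenvalue list
$(1-\lambda_n,\lambda_n)_{n\in\N}$.
\begin{enumerate}
\item[(a)] If $\sum_n\lambda_n<\infty$, then
$M\simeq\mathcal B(\ell^2)$.
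\item[(b)] A real number $t$ belongs to $T(M)$ if and only if
$$
\sum_{n=1}^\infty
\big(1-|(1-\lambda_n)^{1+it}+\lambda_n^{1+it}|\big)<\infty .
$$
\end{enumerate}
\end{prop}

Part (b) is \cite[Corollaire 1.3.9]{connes73}. Part (a) is the easy
half of the type I criterion \cite[Lemma 2.14]{arwo68}. Indeed, when
$\sum_n\lambda_n<\infty$, the reference vectors
$\sqrt{1-\lambda_n}\,e_1\otimes e_1+\sqrt{\lambda_n}\,e_2\otimes e_2$
in $\C^2\otimes\C^2$ define the same infinite tensor product as the
constant sequence $e_1\otimes e_1$. This product is
$\mathcal K\otimes\mathcal K$ with $\mathcal K=\bigotimes_n(\C^2,e_1)$,
and $M$ acts on it as $\mathcal B(\mathcal K)\otimes1$.

\begin{lemma}\label{forward}
If $A,B\subseteq\N$ are infinite and $A\mathrel{E_2}B$, then
$M_A\simeq M_B$.
\end{lemma}

\begin{proof}
Every infinite set has an infinite summable subset, so there is a
summable set $D\supseteq A\sd B$ such that $A\cap D$ and $B\cap D$
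are infinite. By \eqref{weight} and Proposition \ref{classical}(a),
both $M_{A\cap D}$ and $M_{B\cap D}$ are isomorphic to
$\mathcal B(\ell^2)$. As $A\setminus D=B\setminus D$, we get
\[
M_A\simeq M_{A\setminus D}\ovt\mathcal B(\ell^2)
=M_{B\setminus D}\ovt\mathcal B(\ell^2)\simeq M_B.\qedhere
\]
\end{proof}

For the converse, attach to each $S\subseteq\N$ the real number
$$
t_S=\pi\sum_{k\in S}2^{-k^2}.
$$

\begin{lemma}\label{backward}
If $A\subseteq\N$ is infinite and $S\subseteq\N$, then
\begin{equation}\label{test}
t_S\in T(M_A)\iff A\cap S\text{ is summable}.
\end{equation}
Consequently, if $A,B$ are infinite and $M_A\simeq M_B$, then
$A\mathrel{E_2}B$.
\end{lemma}

\begin{proof}
Write $t=t_S$ and
$r_j=|p_j^{1+it}+q_j^{1+it}|=|p_je^{itl_j}+q_j|\leq 1$. Since
$1-r_j^2=2p_jq_j(1-\cos(tl_j))$, we have
$$
N_j(1-r_j)=\frac{2p_j}{1+r_j}\,N_jq_j\,(1-\cos(tl_j)),
$$
and the fraction lies between $1/2$ and $2$. So by \eqref{weight} and
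Proposition \ref{classical}(b),
\begin{equation}\label{series}
t\in T(M_A)\iff\sum_{j\in A}\frac{1-\cos(tl_j)}{j}<\infty .
\end{equation}
Now $tl_j=\sum_{k\in S}2^{j^2-k^2}\pi$. The terms with $k<j$ are
multiples of $2\pi$. The term with $k=j$ equals $\pi$, and is present
exactly when $j\in S$. The terms with $k>j$ add up to at most
$4^{-j}\pi$. Therefore
$$
1-\cos(tl_j)=2\cdot\mathbf 1_S(j)+\varepsilon_j,\qquad
|\varepsilon_j|\leq4^{-j}\pi,
$$
and \eqref{series} becomes \eqref{test}.

If $M_A\simeq M_B$, take $S=\N\setminus A$. By \eqref{test} we have
$t_S\in T(M_A)=T(M_B)$, and so $B\setminus A$ is summable. By
symmetry, so is $A\setminus B$.
\end{proof}

Let $\mathcal H$ be the Hilbert space on which $M_\N$ acts. From now
on we identify $M_A$ with the subalgebra $M_A\otimes1$ of
$M_\N=M_A\ovt M_{\N\setminus A}$, that is, with the von Neumann
algebra generated by the blocks indexed by $A$.

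\begin{lemma}\label{borel}
The map $\PN\to\vN(\mathcal H)$, $A\mapsto M_A$, is Borel.
\end{lemma}

\begin{proof}
For $\omega\in\mathcal B(\mathcal H)_*$, Kaplansky's density theorem
gives
$$
\|\omega|_{M_A}\|=\sup_n\|\omega|_{M_{A\cap\{1,\ldots,n\}}}\|,
$$
a countable supremum of locally constant functions of $A$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{reduction} and \ref{mainthm}]
For $A\subseteq\N$ let
$$
A^*=\{2j:j\in A\}\cup\{1,3,5,\ldots\}.
$$
This set is infinite, it depends continuously on $A$, and
$w(A^*\sd B^*)=\frac12w(A\sd B)$. By Lemmas \ref{forward},
\ref{backward} and \ref{borel}, the map $A\mapsto M_{A^*}$ is a Borel
reduction of $E_2$ to isomorphism of $\ITPFI_2$ factors. A
classification of these factors by countable structures, composed
with this map, would contradict Lemma \ref{turbulence}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odometer}]
For non-summable $A\subseteq\N$ consider the measure
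$$
\mu_A=\bigotimes_{j\in A}(p_j\delta_0+q_j\delta_1)^{\otimes N_j}
$$
on $\{0,1\}^\N$, the blocks being listed in increasing order. It is
non-atomic by \eqref{weight}. Outside a countable set the odometer
orbits are the $E_0$-classes, so $\mu_A$ is quasi-invariant, and it
is ergodic by the zero-one law. The group-measure space factor of
this action is $M_A$, see \cite[III.3.2.18]{blackadar06}. Orbit
equivalent free actions have isomorphic group-measure space factors,
so if the odometers of $\mu_A$ and $\mu_B$ are orbit equivalent, then
$A\mathrel{E_2}B$ by Lemma \ref{backward}.

Conversely, suppose that $A\mathrel{E_2}B$, and take $D$ as in the
proof of Lemma \ref{forward}. On the coordinates belonging to the
blocks in $A\cap D$, the Borel--Cantelli lemma shows that the measure
is carried by the finitely supported sequences. These form a single
countably infinite $E_0$-class, all of whose points are atoms. Hence,
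up to measure class, $(E_0,\mu_A)$ is the product of
$(E_0,\mu_{A\setminus D})$ with the full equivalence relation on a
countably infinite set. The same holds for $B$, and
$A\setminus D=B\setminus D$, so the two odometers are orbit
equivalent. Thus $A\mapsto\mu_{A^*}$ is a continuous reduction of
$E_2$ to orbit equivalence, and Lemma \ref{turbulence} applies.
\end{proof}

\begin{remarks}
1. The factors $M_{A^*}$ are all of type $\III_0$. Indeed, by
\eqref{test} the group $T(M_{A^*})$ omits $t_\N$, but contains the
uncountably many numbers $t_S$ with $S$ summable. On the other hand,
$T(M)=\R$ when $M$ is semifinite, and $T(M)$ is countable when $M$ is
of type $\III_\lambda$ with $0<\lambda<1$, or is the Araki-Woods
factor of type $\III_1$ (see \cite{arwo68}, \cite{connes73}).

\medskip

2. Woods' theorem is contained in Theorem \ref{reduction}, because
$A\mapsto\bigcup_{k\in A}\{2^k,\ldots,2^{k+1}-1\}$ reduces $E_0$ to
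$E_2$: each of these intervals has weight between $1/2$ and $1$.

\medskip

3. Rewriting Connes' formula as a series of the form \eqref{series}
is a standard step, and so is the use of lacunary series to produce
elements of the resulting group; compare \cite{gioskan},
\cite{homepa91} and \cite[\S 3]{sato10}. What the present family adds
is the exact test \eqref{test}. It makes $T(M)$ a complete invariant
for the factors $M_A$ with $A$ infinite.
\end{remarks}

\end{document}
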